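\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{nnthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{nnrem}{Remark}
\newtheorem*{nnsrem}{Side remarks}

\newenvironment{pf}{\par\smallskip\noindent\textbf{Proof:}\par\nopagebreak\noindent\ignorespaces}{\par\nopagebreak\hfill\textbf{End of proof.}\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\quat}{\mathbb H}
\newcommand{\spg}{\mathrm{Sp}}
\newcommand{\ung}{\mathrm{U}}
\newcommand{\pild}{\pi_{i\lambda,\delta}}
\newcommand{\trans}{{}^t}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Special functions and $K$-types: a short proof]{Special functions and $K$-types\\ of degenerate principal series\\ of $\spg(n,\C)$: a short proof}
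\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendousse showed that two families of $K$-types of degenerate principal series of $\spg(n,\C)$ contain vectors given by special functions: hypergeometric functions in the compact picture and modified Bessel functions in the non-standard picture. We give a short, elementary proof of his theorem. The hypergeometric equation is read off from the Euclidean Laplacian in polar coordinates, and the Bessel formula from the Fourier transform of a Gaussian. With no extra work, the Bessel formula extends to all $K$-types.
\end{abstract}

\maketitle

\section{Introduction}

\noindent When a representation is realised on a space of functions, its $K$-finite vectors often turn out to be classical special functions, and which ones appear depends on the realisation. For the degenerate principal series of $\spg(n,\C)$, Mendousse \cite{Men} found hypergeometric functions in one realisation and modified Bessel functions in another. We show here that both results follow quickly from the shape of the highest weight vectors: they come from polynomials that are antiholomorphic in one half of the coordinates and holomorphic in the other half.
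\vskip 8pt
\noindent We keep the conventions of \cite{Men}. Throughout, $n\geq 2$, $m=n-1$, $G=\spg(n,\C)$ and $K=\spg(n)$. The stabiliser in $G$ of the first coordinate axis of $\C^{2n}$ is a parabolic subgroup $Q=MAN$, where $M\simeq \ung(1)\times\spg(m,\C)$, $A\simeq\R_+^\times$ and $N$ is a complex Heisenberg group. A pair $(\lambda,\delta)\in\R\times\Z$ gives the character $(e^{i\theta},a)\mapsto e^{i\delta\theta}a^{i\lambda}$ of $\ung(1)\times A$, hence a character of $Q$. The induced representation $\pild$ acts by left translations on the space $V_{i\lambda,\delta}$ of functions $f$ on $\C^{2n}\setminus\{0\}$ that are square integrable on the unit sphere $S^{4n-1}$ and satisfy
\begin{equation}\label{eq-hom}
f(c\,\cdot)=\left(\frac{c}{|c|}\right)^{-\delta}|c|^{-i\lambda-2n}f\qquad(c\in\C\setminus\{0\}).
\end{equation}
Let $\pi^{l,l'}$ be the irreducible representation of $K$ with highest weight $(l,l',0,\dots,0)$. The $K$-types of $\pild$ are the $\pi^{l,l'}$ such that
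\begin{equation}\label{eq-types}
l'\geq0,\qquad l-l'\geq|\delta|,\qquad l-l'\equiv\delta \pmod 2,
\end{equation}
and each occurs once (\cite{Clare}, Proposition 2; see also \cite{HT}). The subspace of type $\pi^{l,l'}$ is written $V^{l,l'}$. The \textit{compact picture} is obtained by restricting functions to $S^{4n-1}$. The \textit{non-standard picture} of \cite{KOP} and \cite{Clare} is obtained by restricting them to a hyperplane and applying a partial Fourier transform (see Section \ref{sub-def}).
\vskip 8pt
\noindent The proof has three steps:
\begin{itemize}
\item Section 2: a $2\times2$ minor provides the highest weight vectors (Proposition \ref{prop-hwv}).
\item Section 3: an average over $1\times\spg(m)$ produces a function of one variable in $V^{l,l}$, and harmonicity is its differential equation (Theorem \ref{thm-hyp}).
\item Section 4: each highest weight vector is a superposition of Gaussians times a polynomial, and can be transformed under the integral sign (Theorem \ref{thm-bessel}).
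\end{itemize}
The main theorem of \cite{Men} consists of Item (1) below and the case $l'=0$ of Item (2).

\begin{nnthm}[Main results] Let $n\geq2$ and $(\lambda,\delta)\in\R\times\Z$.
\begin{enumerate}
\item If $\pi^{l,l}$ is a $K$-type of $\pild$, then $V^{l,l}$ contains a non-zero element which, in the compact picture, is a function $\varphi$ of one variable $\tau\in[0,1]$, and on $]0,1[$ one has
\begin{equation}\label{eq-hyp}
\tau(1-\tau)\varphi''+2(1-n\tau)\varphi'+l(l+2n-1)\varphi=0.
\end{equation}
\item Let $\pi^{l,l'}$ be any $K$-type of $\pild$. Define $\alpha,\beta\in\N$ by $\alpha+\beta=l+l'$ and $\beta-\alpha=\delta$. In the non-standard picture, the highest weight vectors of $\pi^{l,l'}$ are the non-zero multiples of the function $\psi$ on $\C\times\C^m\times\C^m$ given for $(s,v)\neq(0,0)$ by
$$\psi(s,u,v)=R(s,u,v)\,K_{\frac{i\lambda+\delta}{2}}\left(\pi\sqrt{1+\|u\|^2}\sqrt{|s|^2+4\|v\|^2}\right),$$
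where $K_\nu$ is the modified Bessel function of the third kind and $R(s,u,v)$ equals
$$\frac{(-i\bar s)^{\alpha-l'}\,(i\bar s\bar u_1-2i\bar v_1)^{l'}\,\pi^{i\lambda+\beta+n}}{2^{\frac{i\lambda+l+l'}{2}+1}\,\Gamma\left(\frac{i\lambda+l+l'}{2}+n\right)}\left(\frac{\sqrt{|s|^2+4\|v\|^2}}{\pi\sqrt{1+\|u\|^2}}\right)^{\frac{i\lambda+\delta}{2}}.$$
\end{enumerate}
\end{nnthm}

\noindent Let us compare with earlier proofs. In \cite{Men}, Item (1) uses Weyl's dimension formula, the isotypic decomposition under $\spg(1)$ and Zhelobenko's branching theorem. The Casimir operator is then evaluated along $4n-1$ one-parameter subgroups, with the details left to the author's thesis. Item (1) also follows from the theory of spherical functions on compact symmetric spaces of rank one (\cite{Hel}, Chapter V), or from the decomposition of $L^2(S^{4n-1})$ under $\spg(n)\times\spg(1)$ and the determination of its zonal harmonics (\cite{JW}, \cite{ACMM}). We use none of these theories. For Item (2) with $l'=0$, the only proof we know is that of \cite{Men}, which follows work on the real symplectic group in \cite{KOP}, Section 7. It takes two Fourier transforms in turn, rewrites each as a Hankel transform, and finds these in tables. We take a single transform, and all we need about Bessel functions is the standard integral for $K_\nu$. We have not found the case $l'>0$ in the literature.
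\vskip 8pt
\noindent The individual tools are not new. The polynomials of Section 2 are those of \cite{Men}, Proposition 2.1; we prove what we need about them by the familiar device of viewing highest weight vectors as minors. Averaging over a stabiliser is the usual source of zonal functions, and Jacobi polynomials appear as spherical harmonics depending on two radii in \cite{BM}. Superposing Gaussians is the classical way to compute Bessel potentials (\cite{Stein}, Chapter V, Section 3), and it underlies the construction of Whittaker functions on $\mathrm{GL}(2)$ in \cite{JL}, Sections 5 and 6. Proposition \ref{prop-gauss} is an easy case of Hecke's identity (\cite{SW}, Chapter IV, Theorem 3.4). Our contribution is to show that these tools suffice.

\section{Highest weight vectors of the $K$-types}

\subsection{Quaternionic coordinates}
\
\vskip 8pt
\noindent We identify $(z,w)\in\C^n\times\C^n$ with the column $h=z+jw\in\quat^n$. To a quaternionic matrix $B+jC$ of any size, with $B$ and $C$ complex, attach the complex matrix
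$$[B+jC]=\begin{pmatrix}B&-\overline C\\ C&\overline B\end{pmatrix}.$$
This map respects products. It identifies the isometry group of $\quat^n$ with $K$, and the group $\spg(1)$ of unit quaternions with $\mathrm{SU}(2)$. In particular, the $2n\times2$ matrix $[h]$ satisfies
\begin{equation}\label{eq-equiv}
[ghq]=g\,[h]\,[q]\qquad(g\in K,\ q\in\spg(1)).
\end{equation}
The lower half of $[h]$ has rows $Y_r=(w_r,\bar z_r)$, $1\leq r\leq n$. Consider the minor
$$D=\det(Y_2,Y_1)=w_2\bar z_1-w_1\bar z_2.$$
Since $\det[q]=1$, Formula (\ref{eq-equiv}) gives $D(hq)=D(h)$ for $q\in\spg(1)$.

\subsection{Left action of $\spg(n)$}
\
\vskip 8pt
\noindent Write $L(g)F=F(g^{-1}\cdot)$ for $g\in K$, and extend $dL$ complex linearly from $\mathfrak{sp}(n)$ to $\mathfrak{sp}(n,\C)$. As in \cite{Men}, highest weights refer to the Borel subalgebra of matrices
\begin{equation}\label{eq-borel}
X=\begin{pmatrix}T&S\\0&-\trans T\end{pmatrix},\qquad T\text{ upper triangular},\quad S\text{ symmetric}.
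\end{equation}
Given a $K$-type $\pi^{l,l'}$ of $\pild$, set
$$k=l+l',\quad \alpha=\frac{k-\delta}{2},\quad\beta=\frac{k+\delta}{2},\quad\mu=\frac{i\lambda+k}{2}+n.$$
By (\ref{eq-types}), $\alpha$ and $\beta$ are integers at least equal to $l'$.

\begin{prop}\label{prop-hwv}
The polynomial $P=w_1^{\alpha-l'}\,\bar z_1^{\,\beta-l'}D^{l'}$ is harmonic, and $f(h)=P(h)\,\|h\|^{-2\mu}$ is a highest weight vector of $V^{l,l'}$.
\end{prop}

\begin{pf}
The polynomial $P$ involves only $w$ and $\bar z$, so it is annihilated by $\Delta=4\sum_r(\partial_{z_r}\partial_{\bar z_r}+\partial_{w_r}\partial_{\bar w_r})$. It is homogeneous of degree $\alpha$ in $w$ and of degree $\beta$ in $\bar z$, so $f$ satisfies (\ref{eq-hom}).

By (\ref{eq-equiv}), applying $dL(X)$ to the entries of $[h]$ gives $-X[h]$. This holds for $X\in\mathfrak{sp}(n)$, hence for $X\in\mathfrak{sp}(n,\C)$ by linearity. For $X$ as in (\ref{eq-borel}) we get
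$$dL(X)Y_1=T_{11}Y_1,\qquad dL(X)Y_2=T_{12}Y_1+T_{22}Y_2.$$
So the derivation $dL(X)$ multiplies $w_1$ and $\bar z_1$ by $T_{11}$, and $D$ by $T_{11}+T_{22}$. As $\|h\|$ is $K$-invariant, $f$ is $K$-finite and $dL(X)f=(l\,T_{11}+l'\,T_{22})f$.
\end{pf}

\section{Compact picture and the Euclidean Laplacian}

\noindent Here $l'=l$, so that $\delta=0$ and $P=D^l$. Let $W$ be the span of the polynomials $L(g)D^l$, $g\in K$. By Proposition \ref{prop-hwv}, its restriction to $S^{4n-1}$ is $V^{l,l}$ in the compact picture. Like $D^l$, all elements of $W$ are harmonic, homogeneous of degree $2l$ and invariant under $h\mapsto hq$ for $q\in\spg(1)$, because $L$ preserves these three properties.

We write $h=(h_1,h')\in\quat\times\quat^m$. The stabiliser of $e_1=(1,0)$ in $K$ is $K'=1\times\spg(m)$. The next theorem is Item (1) of the main results.

\begin{thm}\label{thm-hyp}
There exists $Z\in W$ such that $Z(h)=\varphi(|h_1|^2)$ on $S^{4n-1}$, where $\varphi(1)=1$ and $\varphi$ satisfies {\rm(\ref{eq-hyp})} on $]0,1[$.
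\end{thm}

\begin{pf}
Since $K$ is transitive on the sphere, some element of $W$ takes the value $1$ at $e_1$. Its average $Z$ over $K'$ is a $K'$-invariant element of $W$ with $Z(e_1)=1$. Given $h$, choose $q\in\spg(1)$ with $h_1q=|h_1|$. As $\spg(m)$ is transitive on the spheres of $\quat^m$,
\begin{equation}\label{eq-radii}
Z(h)=Z(|h_1|,h'q)=Z(|h_1|,\|h'\|,0,\dots,0).
\end{equation}
Thus $Z(h)=\varphi(|h_1|^2)$ on $S^{4n-1}$, where $\varphi(\tau)=Z(\sqrt\tau,\sqrt{1-\tau},0,\dots,0)$ is smooth on $]0,1[$.

In polar coordinates on $\R^{4n}$, at radius $r=1$, the Laplacian of the sphere is
$$\Delta_S=\Delta-\big(\partial_r^2+(4n-1)\partial_r\big).$$
It takes the same value on two functions that agree on the sphere. We apply it to $Z$ and to $h\mapsto\varphi(|h_1|^2)$, at a point where $\tau=|h_1|^2\in\,]0,1[$.
\begin{itemize}
\item The first function is harmonic and homogeneous of degree $2l$. It gives $-4l(l+2n-1)\varphi(\tau)$.
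\item The second is a radial function of $h_1\in\R^4$, and equals $\varphi(r^2\tau)$ along the ray through our point. It gives
$$\big(4\tau\varphi''(\tau)+8\varphi'(\tau)\big)-\big(4\tau^2\varphi''(\tau)+8n\tau\varphi'(\tau)\big).$$
\end{itemize}
Equating the two values and dividing by $4$ yields (\ref{eq-hyp}).
\end{pf}

\begin{nnrem}
By (\ref{eq-radii}), $Z(a,b,0,\dots,0)$ is even in each of the real variables $a$ and $b$, so $\varphi$ is a polynomial $\sum_p c_p\tau^p$. Equation (\ref{eq-hyp}) reads
$$(p+1)(p+2)\,c_{p+1}=(p-l)(p+l+2n-1)\,c_p,$$
so $\varphi$ is a multiple of ${}_2F_1(-l,l+2n-1;2;\tau)$. The argument applies to every harmonic homogeneous polynomial of degree $2l$ that is invariant under $K'$ and $\spg(1)$. Such a polynomial is therefore a multiple of $Z$; in particular, $Z$ is the bi-invariant polynomial of \cite{Men}, Theorem 3.1.
\end{nnrem}

\section{Non-standard picture and Gaussian integrals}

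\subsection{The partial Fourier transform}\label{sub-def}
\
\vskip 8pt
\noindent Write $\langle x,y\rangle=\sum_r x_ry_r$ for complex vectors $x$ and $y$. Let $\mathcal F$ be the unitary operator on $L^2(\C\times\C^m\times\C^m)$ given on Schwartz functions by
$$\mathcal F\phi(s,u,v)=\int_{\C\times\C^m}\phi(\sigma,u,\xi)\,e^{-2i\pi\re(s\sigma+\langle v,\xi\rangle)}\,d\sigma\,d\xi.$$
For a function $F$ on $\C^{2n}\setminus\{0\}$, put $F_{\rm H}(s,u,v)=F(1,u,2s,v)$. When $F_{\rm H}$ is square integrable, put $\widehat F=\mathcal F(F_{\rm H})$. By definition, $F\mapsto\widehat F$ carries $V_{i\lambda,\delta}$ to the non-standard picture.

From now on we use the variables
$$z=(1,u)\in\C^n,\qquad\zeta=\left(\frac s2,v\right)\in\C^n.$$
For a Schwartz function $F$ on $\C^{2n}$, the substitution $w=(2\sigma,\xi)$ gives
\begin{equation}\label{eq-hat}
\widehat F(s,u,v)=\frac14\int_{\C^n}F(z,w)\,e^{-2i\pi\re\langle\zeta,w\rangle}\,dw.
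\end{equation}
So the transform acts on exactly those variables in which $P$ is holomorphic.

\subsection{From Gaussians to modified Bessel functions}

\begin{prop}\label{prop-gauss}
For a holomorphic polynomial $p$ on $\C^d$, $t>0$ and $\zeta\in\C^d$:
$$\int_{\C^d}p(w)\,e^{-t\|w\|^2}e^{-2i\pi\re\langle\zeta,w\rangle}\,dw=\left(\frac\pi t\right)^{d}p\left(-\frac{i\pi}{t}\bar\zeta\right)e^{-\pi^2\|\zeta\|^2/t}.$$
\end{prop}

\begin{pf}
For $p=1$ this is the Fourier transform of a Gaussian. We have $2\re\langle\zeta,w\rangle=\langle\zeta,w\rangle+\langle\bar\zeta,\bar w\rangle$ and $\|\zeta\|^2=\langle\zeta,\bar\zeta\rangle$. Hence the operator $\frac i\pi\frac{\partial}{\partial\zeta_r}$ multiplies the integrand by $w_r$ and the right-hand side by $-\frac{i\pi}t\bar\zeta_r$. The formula follows for all monomials by induction on the degree.
\end{pf}

\begin{thm}\label{thm-bessel}
Let $P$ and $f$ be as in Proposition \ref{prop-hwv}, and set $\nu=\frac{i\lambda+\delta}2$. Then $\widehat f$ is represented on the set $\zeta\neq0$ by the continuous function
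\begin{equation}\label{eq-bessel}
\frac{\pi^\mu}{2\,\Gamma(\mu)}\,P(z,-i\bar\zeta)\left(\frac{\|\zeta\|}{\|z\|}\right)^{\nu}K_\nu\big(2\pi\|z\|\,\|\zeta\|\big).
\end{equation}
\end{thm}

\begin{pf}
Put $f^t(h)=P(h)\,e^{-t\|h\|^2}$. Euler's integral for $\Gamma(\mu)$ gives
\begin{equation}\label{eq-euler}
f=\frac1{\Gamma(\mu)}\int_0^\infty t^{\mu-1}f^t\,dt.
\end{equation}
We first check that $\mathcal F$ passes under this integral. Since $P$ is homogeneous of degree $k$, we have $t^{k/2}|f^t(h)|\leq Ce^{-t\|h\|^2/2}$ with $C$ independent of $t$ and $h$. For $h=(1,u,2s,v)$, the $L^2$-norm of $e^{-t\|h\|^2/2}$ in $(s,u,v)$ is $\frac12e^{-t/2}(\pi/t)^{n-1/2}$. As $\re\mu=\frac k2+n$, we obtain
$$\big\|t^{\mu-1}f^t_{\rm H}\big\|_{L^2}\leq C'\,t^{-1/2}e^{-t/2},$$
which is integrable on $]0,\infty[$. So the restriction of (\ref{eq-euler}) to the hyperplane is an absolutely convergent $L^2$-valued integral. Such an integral commutes with the bounded operator $\mathcal F$, and by Fubini's theorem it can be evaluated pointwise almost everywhere.

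Now $P(z,\cdot)$ is holomorphic and homogeneous of degree $\alpha$, so (\ref{eq-hat}) and Proposition \ref{prop-gauss} give
$$\widehat{f^t}=\frac14\left(\frac\pi t\right)^{n+\alpha}P(z,-i\bar\zeta)\,e^{-t\|z\|^2-\pi^2\|\zeta\|^2/t}.$$
Since $\mu=n+\alpha+\nu$, it follows that
$$\widehat f=\frac{\pi^{n+\alpha}}{4\,\Gamma(\mu)}\,P(z,-i\bar\zeta)\int_0^\infty t^{\nu-1}e^{-t\|z\|^2-\pi^2\|\zeta\|^2/t}\,dt.$$
Formula (\ref{eq-K}) of the appendix, with $a=\|z\|$ and $b=\pi\|\zeta\|$, turns this into (\ref{eq-bessel}).
\end{pf}

\noindent To obtain Item (2) of the main results, substitute in (\ref{eq-bessel})
$$\|z\|=\sqrt{1+\|u\|^2},\qquad\|\zeta\|=\tfrac12\sqrt{|s|^2+4\|v\|^2},$$
$$P(z,-i\bar\zeta)=2^{-\alpha}(-i\bar s)^{\alpha-l'}(i\bar s\bar u_1-2i\bar v_1)^{l'}.$$
The powers of $2$ combine into $2^{-(\alpha+\nu+1)}=2^{-\frac{i\lambda+l+l'}2-1}$, and $\pi^\mu=\pi^{i\lambda+\beta+n}\,\pi^{-\nu}$. Hence $\widehat f=\psi$, constant included. Every highest weight vector of the irreducible space $V^{l,l'}$ is a multiple of $f$, so the proof is complete.

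\begin{nnsrem} \
\begin{itemize}
\item In \cite{Men}, Theorem 4.1, the transform is computed at each point as an iterated integral, first in $\xi$ and then in $\sigma$. Our computation gives this value too, whenever $v\neq0$. Indeed, after inserting (\ref{eq-euler}), the integral in $(t,\xi)$ converges absolutely, because $|P(h)|\,\|h\|^{-2\re\mu}=O(\|h\|^{-2n})$ and $n>m$. Integration in $\xi$ produces the factor $e^{-\pi^2\|v\|^2/t}$, which makes the integral in $(t,\sigma)$ converge absolutely as well.
\item The $K$-type formula was used only to know that $\pi^{l,l'}$ occurs at most once, and that $\pi^{l,l}$ requires $\delta=0$. For the two families of \cite{Men} this can be seen directly. By Frobenius reciprocity, the multiplicity of a $K$-type is the dimension of its space of $K'$-fixed vectors on which $\ung(1)\subset M$ acts by $e^{i\delta\theta}$. For $\pi^{l,l}\simeq W$, the $K'$-fixed vectors are the multiples of $Z$, which $\ung(1)$ fixes. The representation $\pi^{l,0}$ is generated by $w_1^l$, so it is realised on holomorphic homogeneous polynomials of degree $l$. A $K'$-fixed one is holomorphic and radial in $h'$, hence independent of $h'$. It is thus a combination of the monomials $z_1^rw_1^{l-r}$, on which $\ung(1)$ acts by distinct characters.
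\end{itemize}
\end{nnsrem}

\section{Appendix: the function $K_\nu$}

\noindent For $x>0$ and $\nu\in\C$, the modified Bessel function of the third kind is given by the following integral, often taken as its definition (\cite{Leb}, Section 5.10):
$$K_\nu(x)=\int_0^\infty e^{-x\cosh y}\cosh(\nu y)\,dy=\frac12\int_{\R}e^{-x\cosh y+\nu y}\,dy.$$
For $a,b>0$, the substitution $t=\frac ba\,e^y$ therefore gives
\begin{equation}\label{eq-K}
\int_0^\infty t^{\nu-1}e^{-a^2t-b^2/t}\,dt=2\left(\frac ba\right)^\nu K_\nu(2ab).
\end{equation}

\end{document}
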